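\documentclass[onecolumn,amsmath,amssymb,nofootinbib,pra]{revtex4-1}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{Quench Dynamics of a Mobile Impurity in a Trapped Ideal Bose Gas\\
beyond the Ladder Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a mobile impurity in a one-dimensional, harmonically trapped ideal gas of $N$
bosons after a contact interaction of strength $g$ is switched on. All diagrams are
retained, and errors are controlled in the norm of the many-body wave function. For
repulsion, we prove that the impurity moves in the static potential of an undisturbed
condensate as soon as $g$ is below an inverse power of $\ln N$. This is sharp up to
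logarithms, since the description fails at fixed $g$. For attraction, it fails already
at $|g|\sim N^{-1/2}$. There we solve the dynamics exactly for $N\to\infty$: each level
of the impurity is dressed by an explicit coherent state, the depletion follows a
mixture of Poisson laws, and the condensate is restored after every half period of the
trap. The mass ratio is arbitrary.
\end{abstract}

\maketitle

\section{Introduction}

An impurity that is suddenly coupled to a quantum gas moves in the mean density of the
gas, and it also excites the gas. Deciding when the second effect matters is a basic
problem of polaron dynamics. Cold-atom experiments follow this process in real time,
both in elongated traps \cite{catani} and in three-dimensional condensates
\cite{skou,etrych}; see Ref.~\cite{review} for a review.

A minimal model with a trap was studied by Volosniev, Hammer, and Zinner \cite{vhz}.
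They treated an ideal Bose gas in the ladder approximation, which allows one depleted
boson at a time. For weak coupling in one dimension they found that the impurity
oscillates in the potential $gN\rho(x)$, where $\rho$ is the normalized condensate
density. Their example has $gN=0.3$, and the neglect of depletion is supported by
power counting in $1/\sqrt N$. Later work used variational coherent states
\cite{shchadilova} and many-body numerics \cite{mistakidis}. An exact solution is
known for a static impurity \cite{drescher}, for which the bosons evolve independently.
For finite mass the recoil correlates the bosons, and recent treatments remain
approximate \cite{pastukhov}.

Rigorous results have been obtained in other settings. An impurity whose mass grows with
the density becomes classical \cite{dfpp}. For fixed mass and coupling $N^{-1/2}$ on a
torus, the problem reduces to the Bogoliubov--Fr\"ohlich Hamiltonian, which is itself
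an interacting model \cite{ms,lp}; a dilute version is treated in Ref.~\cite{lt}. The
work closest to ours is that of Lampart, Pickl, and Spruck \cite{lps}, who admit an
inhomogeneous condensate provided that it is flat near the impurity. They point out
that otherwise the mean field dominates and may expel the impurity. A harmonic trap
leads to precisely this excluded situation. On the other hand,
Refs.~\cite{ms,lp,lt,lps} include boson-boson interactions and three dimensions, which
we do not.

Here we analyze the one-dimensional model of Ref.~\cite{vhz} without truncating the
depletion. The two signs of $g$ behave very differently. For $g>0$, the wave function
of Ref.~\cite{vhz} is asymptotically exact up to $g\sim(\ln N)^{-C}$, far beyond the
scales $1/N$ and $N^{-1/2}$, and it is not exact at fixed $g$ (Result~1). In most of
this range the coupling $g\sqrt N$ to the excitations diverges. A decoupling of this
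kind was proved earlier for a dense Fermi gas \cite{jmpp}, where it is caused by the
fast motion of the fermions. For $g<0$, the depletion is of order one already at
$|g|\sim N^{-1/2}$, and we give the many-body wave function there in closed form
(Result~2).

Section II defines the model and the notation. Section III estimates the vertex for
emission and absorption of a boson. Section IV sums the diagrams and derives both
results, and Section V discusses their limits. Four appendices contain the proofs of
the auxiliary estimates.

\section{Formulation of the Problem}

{\it Hamiltonian}. We set $\hbar$, the boson mass, and the common trap frequency equal
to one. For an impurity of mass $M$,
\begin{equation}
H=h_I+\sum_{j=1}^N\big[h_B(y_j)+g\delta(x-y_j)\big],\qquad
h_I=-\frac{\partial_x^2}{2M}+\frac{Mx^2}{2},\qquad
h_B=\frac{-\partial_y^2+y^2-1}{2},
\end{equation}
understood as a quadratic form, with $N\ge3$ and $0<|g|\le1$. Let
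$h_B\phi_k=k\phi_k$ with real normalized $\phi_k$, and put
\begin{equation}
\phi=\phi_0,\qquad \rho=\phi^2,\qquad \lambda=gN,\qquad \kappa=|g|\sqrt N .
\end{equation}
The state is $\Psi(t)=e^{-iHt}\Psi(0)$ with $\Psi(0)=\psi(x)\prod_j\phi(y_j)$. Here
$\psi$ is any fixed normalized Schwartz function, for instance the ground state of
$h_I$. The positive constants $C$ and $c$ may depend on $M$ and $\psi$, and may change
from line to line.

{\it Wave function for impurity}. The weak-coupling solution of Ref.~\cite{vhz} is
$e^{-iht}\psi$, where $h=h_I+\lambda\rho$. We denote the eigenvalues of $h$ by $\ve_n$,
its real normalized eigenfunctions by $\chi_n$, and the projections onto them by
$\Pi_n$. The accuracy of this solution up to time $T\ge1$ is measured by
\begin{equation}
\cE=\sup_{0\le t\le T}\|\Psi(t)-\Phi(t)\|,\qquad
\Phi(t)=(e^{-iht}\psi)(x)\prod_j\phi(y_j).
\end{equation}
In particular, $\cE$ bounds the error in the function $I(x,t)$ of Ref.~\cite{vhz},
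which is the projection of $\Psi(t)$ onto the intact condensate.

{\it Depleted bosons}. Following Ref.~\cite{lnss}, we label states by the occupations
of the modes $k\ge1$, so that the intact condensate is the vacuum. With
$\cN=\sum_{k\ge1}a_k^\dagger a_k$, $B=\sum_{k\ge1}ka_k^\dagger a_k$, and
$A=\sum_{k\ge1}\phi_k(x)a_k$, we have the exact identity
\begin{equation}
H=H_0+W,\qquad H_0=h+B,\qquad
W=g\phi(x)\big(\sqrt{N-\cN}\,A+\mathrm{h.c.}\big)+gA^\dagger A-g\rho(x)\cN .
\label{eq:W}
\end{equation}
We extend $H$ to the whole Fock space by setting $W=0$ on the invariant subspace
$\cN>N$. The component of $\Psi$ with $\cN=l$ is written $\Psi_l$.

{\it Elementary bounds}. The inequality $|u(y)|^2\le\|u\|\|u'\|$ gives
$\delta(x-y)\le h_B/2+2$. It also gives, since $h_B\ge1$ for a depleted boson, the first
of the bounds
\begin{equation}
\|Au\|^2\le\sqrt3\,\|\cN^{1/2}u\|\,\|B^{1/2}u\|,\qquad
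H\ge h_I+B/2-2|\lambda| .
\label{eq:form}
\end{equation}
Energy conservation then implies $\langle B\rangle\le C(1+|\lambda|)$. Since
$\partial_t\|\Psi-\Phi\|^2\le2|\langle\Phi,W\Psi\rangle|\le2\kappa\|A\Psi_1\|$, we get
\begin{equation}
\cE^2\le CT\kappa(1+|\lambda|)^{1/4}.
\label{eq:easy}
\end{equation}
This settles the case of bounded $gN$, so the real problem is large $|\lambda|$.
We shall also use
\begin{equation}
\|(e^{-ihs}-e^{-i\lambda\rho s})\psi\|\le C|s|(1+\lambda^2s^2),
\label{eq:short}
\end{equation}
which follows by integrating $\|h_Ie^{-i\lambda\rho s}\psi\|$ in Duhamel's formula.

{\it Energy scales}. We introduce a parameter $\Lambda$ with
\begin{equation}
\max(\Lambda_0,T,\ln N)\le\Lambda\le|\lambda|^{1/30},
\label{eq:Lambda}
\end{equation}
where $\Lambda_0$ is a large constant. The notation $a\lesssim b$ means
$a\le C\Lambda^Cb$. Put
\begin{equation}
E_*=\lambda\rho(3/\Lambda)\quad(g>0),\qquad
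E_*=-\delta|\lambda|\quad(g<0),\qquad \Delta=|\lambda|/\Lambda^2,
\end{equation}
where $\delta>0$ is small and fixed. For $g<0$ constants may depend on $\delta$.
Levels with $\ve_n\le E_*$ are called {\it low}. They stay below the top of the barrier
for $g>0$, and below the rim of the well for $g<0$. We write $\Pi$ for the projection
onto the low levels, and $\bar\Pi=1-\Pi$.

\section{Scattering Vertex}

{\it Reduction to two bodies}. Let $\omega(u)=1+|u|$ and $G=\omega(H_0-E)^{-1/2}$.
We attach half of each propagator to each adjacent interaction, so that a diagram
becomes a product of vertices $GWG$. Such weights are familiar from Kato's theory of
smooth perturbations \cite{kato} and from Bourgain's spaces \cite{bourgain}. All bounds
in this section are uniform in $E\le E_*-\Delta$.

For the impurity and one depleted boson, define
\begin{equation}
G_1=\omega(h-E)^{-1/2},\quad G_2=\omega(h+h_B-E)^{-1/2},\quad
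(\gamma u)(x)=u(x,x),\quad X=G_1\phi\gamma G_2 .
\end{equation}
On the sector $\cN=l$, the operator $A$ is $\sqrt l\,\gamma$ acting on one boson.
Expanding the other bosons in oscillator states merely lowers $E$ by their energy.
On this sector, therefore,
\begin{equation}
\|G\phi AG\|\le\sqrt l\,\sup_E\|X\|,\qquad \|AG\|\le\sqrt l\,\sup_E\|\gamma G_2\| .
\label{eq:spect}
\end{equation}
On the range of $\bar\Pi$ we have $h-E\ge\Delta$. With Eq.~(\ref{eq:form}) this gives
\begin{equation}
\|\gamma G_2\bar\Pi\|\le C\Delta^{-1/4},\qquad \|\bar\Pi G_1\|\le\Delta^{-1/2}.
\label{eq:high}
\end{equation}

{\it Matrix elements}. Between low levels we use the Hilbert--Schmidt norm,
\begin{equation}
\|\Pi X\Pi\|^2\le\sum_{n,m\ \mathrm{low}}\ \sum_{k\ge1}
\frac{V_{nmk}^2}{\omega(\ve_n-E)\,\omega(\ve_m+k-E)},\qquad
V_{nmk}=\int\phi\phi_k\chi_n\chi_m\,\dd x .
\label{eq:HS}
\end{equation}
We divide the line into the center $|x|<1/\Lambda$, the tail
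$|\lambda|\rho<\Lambda^{24}$, and the remaining region $\cR$, where the force is large.
The main estimate, proved in Appendix~\ref{app:osc}, is
\begin{equation}
\Big|\int_{\cR}\phi\phi_k\chi_n\chi_m\,\dd x\Big|^2
\lesssim\frac{\nu^2}{|\lambda|k}+\frac{N^{-20}}{\sqrt k},\qquad
\nu=\begin{cases}1,&g>0,\\ |\lambda|^{1/2},&g<0,\end{cases}
\label{eq:key}
\end{equation}
for all low $n,m$ and all $k\ge1$. It expresses the fact that an accelerated impurity
matches the momentum of a given boson only over a short distance. In the center and in
the tail it suffices to use the bound (Appendix~\ref{app:eig})
\begin{equation}
\phi_k(x)^2\le C(1+|x|)k^{-1/2}.
\label{eq:herm}
\end{equation}

{\it Repulsive case}. The low levels lie in $[1/2,N]$. Appendix~\ref{app:eig} shows
that there are $\lesssim1$ of them in any unit interval, and that they obey
\begin{equation}
\sup_{|x|\le1/\Lambda}\chi_n^2\le N^{-100},\qquad
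\lambda\int\rho\chi_n^2\lesssim\sqrt{\ve_n},\qquad
\int_{-R}^R(\chi_n'^2+\ve_n\chi_n^2)\lesssim R\sqrt{\ve_n}\quad(R\ge1).
\label{eq:eigrep}
\end{equation}
The center and the region $|x|>\Lambda$ thus contribute at most $N^{-10}k^{-1/4}$ to
$V_{nmk}$. In the rest of the tail, $\phi^2\phi_k^2\lesssim\lambda^{-1}k^{-1/2}$ and
$\int\chi_m^2\lesssim\ve_m^{-1/2}$. Together with Eq.~(\ref{eq:key}), this gives
$V_{nmk}^2\lesssim\lambda^{-1}[k^{-1}+(k\ve_m)^{-1/2}]$. Moreover,
\begin{equation}
\sum_{n\ \mathrm{low}}\frac1{\omega(\ve_n-E)}\lesssim1,\qquad
\sum_{m\ \mathrm{low}}\sum_{k\ge1}
\frac{k^{-1}+(k\ve_m)^{-1/2}}{\omega(\ve_m+k-E)}\lesssim1 .
\label{eq:sums}
\end{equation}
Indeed, for $k\le4N$ the numerator is at most $2/k+1/\ve_m$, which leaves harmonic sums
of length $CN$. For $k>4N$ the denominator exceeds $k/2$. Hence
$\|\Pi X\Pi\|\lesssim\lambda^{-1/2}$.

Equations (\ref{eq:eigrep}) and (\ref{eq:sums}) also give
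$\|\Pi G_1\phi\|^2\le\sum_n\|\phi\chi_n\|^2/\omega(\ve_n-E)\lesssim\lambda^{-1/2}$.
By Eq.~(\ref{eq:high}), it follows that
$\|X\bar\Pi\|\le\|G_1\phi\|\|\gamma G_2\bar\Pi\|\lesssim\lambda^{-1/2}$.
Finally, Appendix~\ref{app:vert} shows that $\|\gamma G_2\|\lesssim1$, so that
$\|\bar\Pi X\|\lesssim\lambda^{-1/2}$. Thus $\|X\|\lesssim\lambda^{-1/2}$. Since
$\kappa\lambda^{-1/2}=\sqrt g$, Eqs.~(\ref{eq:W}) and (\ref{eq:spect}) yield
\begin{equation}
\|GWG\,\mathbf 1(\cN\le l)\|\lesssim\sqrt g\,(l+1).
\label{eq:vrep}
\end{equation}
The expansion parameter is therefore $\sqrt g$ rather than $g\sqrt N$.

{\it Attractive case}. Assume $\kappa\le\kappa_0$ and $|\lambda|\ge N^{1/4}$, with $N$
large, and let constants depend on $\kappa_0$ and $T$. Now emission without a change
of level is not small. We separate it off by defining
\begin{equation}
W_d=-\kappa\sum_{n\ \mathrm{low}}\Pi_n\sum_{k\ge1}v_{nk}(a_k+a_k^\dagger),\qquad
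v_{nk}=V_{nnk},\qquad |v_{nk}|\le Ck^{-1/4},
\label{eq:Wd}
\end{equation}
and $X_d=\sum_{n\ \mathrm{low}}\Pi_nX\Pi_n$. Since
$h_B\le\omega(h+h_B-E)+|\lambda|$, Eq.~(\ref{eq:form}) gives
$\|\gamma G_2\|\le C|\lambda|^{1/4}$. By Eq.~(\ref{eq:high}), both $X\bar\Pi$ and
$\bar\Pi X$ then have norm $\lesssim|\lambda|^{-1/4}$. For the terms $n\ne m$ of
Eq.~(\ref{eq:HS}), Appendix~\ref{app:vert} gives
\begin{equation}
\|\Pi X\Pi-X_d\|^2\le C\Lambda^C|\lambda|^{-1/2}+C\Lambda^{-1/4}\ln N .
\label{eq:off}
\end{equation}
We choose $\Lambda$ to be a sufficiently small power of $|\lambda|$ and obtain
$\|X-X_d\|\le CN^{-c}$. The reduction (\ref{eq:spect}) applies equally to this
difference. The other terms in Eq.~(\ref{eq:W}) are small because
$|g|=\kappa^2/|\lambda|$ and $|g\sqrt{(N-l)_+}+\kappa|\le\kappa l/N$. Therefore
\begin{equation}
\|G(W-W_d)G\,\mathbf 1(\cN\le l)\|\le CN^{-c}(l+1)^{3/2}.
\label{eq:vatt}
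\end{equation}

\section{Dynamics}

{\it Sum of the diagrams}. We expand around $H_r=H_0$ for $g>0$, and around
$H_r=H_0+W_d$ for $g<0$. Let $z$ lie on the boundary $\mathcal C$ of the half strip
$\mathrm{Re}\,z>-4N$, $|\mathrm{Im}\,z|<1/T$, which encloses the spectra of $H$ and
$H_r$. For $E=\mathrm{Re}\,z\le E_*-\Delta$, write $(z-H_r)^{-1}=GSG$ and
$\cV=G(H-H_r)G$. The resolvent identity gives, for every $J$,
\begin{equation}
\frac1{z-H}-\frac1{z-H_r}=\sum_{j=1}^{J-1}GS(\cV S)^jG+\frac1{z-H}G^{-1}(\cV S)^JG .
\label{eq:born}
\end{equation}
By Eq.~(\ref{eq:form}) we have $G^{-2}\le2H+CN$, and hence
\begin{equation}
\|(z-H)^{-1}G^{-1}\|\le CT\sqrt N .
\label{eq:crude}
\end{equation}
As in derivations of kinetic equations \cite{ey}, we take $J$ so large that a crude
bound on the remainder suffices. In both cases we shall find that Eq.~(\ref{eq:born}),
applied to $\Psi(0)$, has the form
\begin{equation}
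G\xi+\xi',\qquad \|\xi\|\le\epsilon\|G\Psi(0)\|,\qquad\|\xi'\|\le N^{-2},
\label{eq:hyp}
\end{equation}
with a small $\epsilon$ that is independent of $z$.

To return to the time domain, we use the cutoff
$f(z)=[1+e^{(z-E_*+2\Delta)/w}]^{-1}$ with $w=\Delta/\Lambda^2$, and integrate the
difference of the resolvents against $e^{-izt}f(z)$ along $\mathcal C$. For
$0\le t\le T$, the part $E>E_*-\Delta$ contributes at most
$CTwe^{-\Lambda^2}\le C/N$. On the rest we use Eq.~(\ref{eq:hyp}), pair with a unit
vector, and apply the Cauchy--Schwarz inequality with
$\int_{-4N}^{N}\|Gu\|^2\dd E\le C\|u\|^2\ln N$. This gives
\begin{equation}
\|[e^{-iHt}f(H)-e^{-iH_rt}f(H_r)]\Psi(0)\|\le C\epsilon\ln N+C/N .
\end{equation}
The same inequality at $t=0$ compares $[1-f(H)]\Psi(0)$ with $[1-f(H_r)]\Psi(0)$.
Consequently,
\begin{equation}
\sup_{0\le t\le T}\|\Psi(t)-e^{-iH_rt}\Psi(0)\|
\le2\|[1-f(H_r)]\Psi(0)\|+C\epsilon\ln N+C/N .
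\label{eq:time}
\end{equation}

{\it Repulsive case}. We can now determine the range of validity of the solution of
Ref.~\cite{vhz}.

\medskip\noindent
{\bf Result 1.} {\it There are $C,c>0$, depending only on $M$ and $\psi$, such that for
all $N\ge3$, $0<g\le1$, and $T\ge1$,}
\begin{equation}
\cE\le C(T\ln N)^Cg^{c},\qquad\text{and}\qquad
\cE\ge c\sqrt g\quad\text{if }gN\ge C .
\label{eq:res1}
\end{equation}
{\it If $\psi$ vanishes near $x=0$ and $g\ge N^{-2/3}$, then $g^c$ can be replaced by
$\sqrt g$.}
\medskip

The lower bound is proved in Appendix~\ref{app:low}. For the upper bound, assume first
Eq.~(\ref{eq:Lambda}). The operator $S$ conserves $\cN$, and $\|S\|\le CT$. Each vertex
adds at most one boson, so Eq.~(\ref{eq:vrep}) gives
\begin{equation}
\|(\cV S)^jG\Psi(0)\|\le j!\,\epsilon_0^j\,\|G\Psi(0)\|,\qquad\epsilon_0\lesssim\sqrt g .
\end{equation}
Take $J=\lceil\Lambda^2\rceil$. If $J\epsilon_0>1/2$, then trivially
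$\cE\le2\lesssim\sqrt g$. Otherwise $j!\epsilon_0^j\le2^{1-j}\epsilon_0$ for $j\le J$,
and Eq.~(\ref{eq:hyp}) holds with $\epsilon\lesssim\sqrt g$.

It remains to estimate $[1-f(h)]\psi$. The Fourier transform of $f'$ has modulus
$\pi ws/\sinh(\pi ws)$, so Eq.~(\ref{eq:short}) implies
\begin{equation}
\|[f(h)-f(\lambda\rho)]\psi\|
\le C\int\frac{\pi ws}{\sinh\pi ws}(1+\lambda^2s^2)\,\dd s\le C\Lambda^{12}/\lambda .
\end{equation}
For $|x|\ge5/\Lambda$ we have $\lambda\rho\le E_*-3\Delta$, and thus
$1-f(\lambda\rho)\le e^{-\Lambda^2}$. Since $e^{-\Lambda^2}\le1/N\le g$,
Eq.~(\ref{eq:time}) becomes
\begin{equation}
\cE\le C\Lambda^C\sqrt g+C\Lambda^{12}/\lambda+2\|\mathbf 1(|x|\le5/\Lambda)\psi\| .
\label{eq:three}
\end{equation}
The last two terms are at most $C\Lambda^{-1/2}$. If instead $\lambda<\Lambda^{30}$,
then Eq.~(\ref{eq:easy}) with $\kappa=\sqrt{g\lambda}$ gives $\cE\lesssim g^{1/4}$.
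In both cases Eq.~(\ref{eq:res1}) follows on choosing
$\Lambda=\Lambda_0Tg^{-c'}\ln N$ with $c'$ small.

For the last assertion, take $\Lambda=\Lambda_0T\ln N$ with $\Lambda_0$ so large that
the third term in Eq.~(\ref{eq:three}) vanishes, and note that $1/\lambda\le\sqrt g$.
If $\lambda<\Lambda^{30}$, then $\Lambda^{30}\sqrt g\ge1$ and there is nothing to
prove. This completes the proof.

Thus, at fixed $T$, the error tends to zero whenever $g\le(\ln N)^{-C'}$ with $C'$
large enough, but not at fixed $g$. The scale $\sqrt g$ has a simple heuristic
meaning. The impurity leaves the cloud with speed $v\sim\sqrt{gN}$, and each of the $N$
bosons is scattered with probability $(g/v)^2$. The total probability is of order $g$.

{\it Attractive case}. An attracted impurity stays in the cloud, and the amplitudes
from its many passages add coherently. Let
$|\alpha\rangle=\exp[\sum_k(\alpha_ka_k^\dagger-\alpha_k^*a_k)]|0\rangle$ denote a
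coherent state, and define
\begin{gather}
\Xi(t)=\sum_n\langle\chi_n,\psi\rangle\,e^{-i\ve_nt+i\theta_n(t)}\,
\chi_n\otimes|\alpha_n(t)\rangle,
\label{eq:Xi}\\
\alpha_{nk}(t)=\frac{\kappa v_{nk}}{k}(1-e^{-ikt}),\qquad
\theta_n(t)=\kappa^2\sum_{k\ge1}\frac{v_{nk}^2}{k^2}(kt-\sin kt).\nonumber
\end{gather}
Let $\mu_{x_0}$ be the probability density on $|x|<|x_0|$ proportional to
$[\rho(x)-\rho(x_0)]^{-1/2}$. It describes a classical particle released at $x_0$ in
the well $-\rho$. Put
\begin{equation}
\bar n(x_0,t)=4\kappa^2\sum_{k\ge1}\frac{\sin^2(kt/2)}{k^2}
\Big(\int\phi\phi_k\,\mu_{x_0}\,\dd x\Big)^2 .
\end{equation}

\medskip\noindent
{\bf Result 2.} {\it Fix $T$ and $\kappa_0$. Uniformly for
$-\kappa_0N^{-1/2}\le g<0$,}
\begin{equation}
\lim_{N\to\infty}\ \sup_{0\le t\le T}\|\Psi(t)-\Xi(t)\|=0 .
\label{eq:res2}
\end{equation}
{\it For $g=-\kappa N^{-1/2}$ with fixed $\kappa>0$, the probability that exactly $l$
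bosons are depleted satisfies}
\begin{equation}
\lim_{N\to\infty}\|\Psi_l(t)\|^2
=\int|\psi(x_0)|^2\,e^{-\bar n(x_0,t)}\,\frac{\bar n(x_0,t)^l}{l!}\,\dd x_0 .
\label{eq:poisson}
\end{equation}

If $|\lambda|<N^{1/4}$, then $\kappa<N^{-1/4}$. Both $\Psi$ and $\Xi$ are then close to
$\Phi$, by Eqs.~(\ref{eq:easy}) and (\ref{eq:Xi}). We may therefore assume
Eq.~(\ref{eq:vatt}).

On each low level, $H_r$ is an independent-boson model \cite{mahan}:
\begin{equation}
H_r=D_n(\ve_n-s_n+B)D_n^\dagger,\qquad
D_n=\exp\sum_k\frac{\kappa v_{nk}}k(a_k^\dagger-a_k),\qquad
s_n=\kappa^2\sum_k\frac{v_{nk}^2}k\le C .
\end{equation}
Its evolution of $\chi_n\otimes|0\rangle$ is the corresponding term of
Eq.~(\ref{eq:Xi}). Hence $\|e^{-iH_rt}\Psi(0)-\Xi(t)\|\le2\|\bar\Pi\psi\|$.

To bound $S$, note that $\omega(u\pm k)\le(1+k)\omega(u)$ and
$\sum_k(1+k)v_{nk}^2/k^2\le C$. The exponent of $D_n$, conjugated by $G$ or by
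$G^{-1}$, is therefore an operator $Y$ that changes $\cN$ by one and has norm at most
$C\sqrt{l+1}$ on $\cN\le l$. Expanding the exponential and using
$(l+j)!\le2^{l+j}l!j!$, we find
$\|e^{a\cN}e^{\pm Y}\mathbf 1(\cN=l)\|\le C_ae^{al}2^{l/2}$ for every $a\ge0$.
On level $n$,
\begin{equation}
S=(G^{-1}D_nG)\,\frac{\omega(H_0-E)}{z-H_0+s_n}\,(GD_n^\dagger G^{-1}),
\end{equation}
and the middle factor conserves $\cN$ and is bounded by $CT$. The same formula holds
on the other levels with $D_n=1$ and $s_n=0$. With Eq.~(\ref{eq:vatt}) we obtain
\begin{equation}
\|e^{a\cN}Se^{-(a+2)\cN}\|\le C_a,\qquad
\|e^{a\cN}\cV e^{-(a+1)\cN}\|\le C_aN^{-c}.
\end{equation}
The vector $G\Psi(0)$ has $\cN=0$, so the weights cost nothing on it. The $j$th order
in Eq.~(\ref{eq:born}) thus carries a factor $C_jN^{-cj}$. A large fixed $J$ gives
Eq.~(\ref{eq:hyp}) with $\epsilon=CN^{-c}$.

Next we estimate the cutoff term in Eq.~(\ref{eq:time}). The vacuum expectation of
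$D_nBD_n^\dagger\ge0$ is $s_n$. By Markov's inequality, on a level with
$\ve_n\le E_*-4\Delta$ the probability that $H_r>E_*-3\Delta$ is at most $C/\Delta$.
These levels therefore contribute $o(1)$. By Eq.~(\ref{eq:short}), the characteristic
function of $h/\lambda$ in the state $\psi$ converges to that of $\rho(x)$. The weight
of all other levels is thus at most $\int_{\rho\le2\delta}|\psi|^2+o(1)$.
Letting $N\to\infty$ and then $\delta\to0$ proves Eq.~(\ref{eq:res2}).

Finally, the number of bosons in $|\alpha_n\rangle$ is Poisson distributed with mean
$\sum_k|\alpha_{nk}|^2$. Whenever $\ve_n/\lambda\to\rho(x_0)$ with $x_0\ne0$, the
density $\chi_n^2$ converges weakly to $\mu_{x_0}$ (Appendix~\ref{app:eig}). Since
$|\alpha_{nk}|^2\le Ck^{-5/2}$, the mean then tends to $\bar n(x_0,t)$. Averaging over
the limiting distribution of $h/\lambda$ gives Eq.~(\ref{eq:poisson}) and completes the
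proof.

We note two consequences. First, $\bar n>0$ whenever $t/\pi$ is irrational, because the
compactly supported function $\phi\mu_{x_0}$ is not a multiple of $\phi$. Every $l$
then has positive probability, so no wave function with a bounded number of depleted
bosons is asymptotically exact. In particular, the case $l=0$ of
Eq.~(\ref{eq:poisson}) shows that $\int|I(x,t)|^2\dd x$ stays below one. Second,
$v_{nk}=0$ for odd $k$, so all $\alpha_n$ vanish at multiples of $t=\pi$. At these
times the condensate is restored, and each level of the impurity retains the polaronic
phase $s_nt$.

\section{Summary and Outlook}

We have determined when a mobile impurity in a trapped one-dimensional ideal Bose gas
can be described as a particle in the potential $gN\rho(x)$. For repulsion this
description holds for all $g$ below an inverse power of $\ln N$, and fails at fixed
$g$. For attraction it holds if $|g|\sqrt N\to0$, and fails at any fixed value of
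$|g|\sqrt N$. There it is replaced by the entangled state (\ref{eq:Xi}), with the
depletion statistics (\ref{eq:poisson}).

The results are asymptotic. We have not optimized the powers of $\ln N$, and the bounds
are not meant as numerical error estimates for small clouds. The precise logarithmic
threshold for repulsion remains open, as does the attractive problem with
$|g|\sqrt N\to\infty$. Our proofs rely on one-dimensional eigenfunction estimates and
on the absence of boson-boson interactions. Removing either restriction would connect
them with Refs.~\cite{lp,lps}. Periodic driving, studied in Ref.~\cite{vhz} at small
$gN$, is another natural extension.

\appendix

\section{Eigenfunctions of the impurity}
\label{app:eig}

{\it General identities}. We drop the level index. Let $U=Mx^2/2+\lambda\rho$ and
$P=2M(\ve-U)$, so that $\chi''=-P\chi$. The even function $Q=\chi'^2+P\chi^2$ satisfies
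\begin{equation}
Q'=P'\chi^2,\qquad Q(x)=2M\int_x^\infty U'\chi^2 .
\label{eq:Q}
\end{equation}
For $\phi_k$, the analogous identity gives
$\phi_k'^2+(2k+1-x^2)\phi_k^2\le\sqrt{k+1/2}$. This proves Eq.~(\ref{eq:herm}) for
$x^2\le k$. For $x^2>k$ it follows from the classical bound $|\phi_k|\le1$.

If $P\le-a^2$ on $[x-d,x+d]$, then $(\chi^2)''\ge2a^2\chi^2$ there, so
$\chi(x+s)^2+\chi(x-s)^2\ge2\chi(x)^2\cosh(\sqrt2as)$. Integration over
$d/2\le s\le d$ gives
\begin{equation}
\chi(x)^2\le\frac2d\,e^{-ad/2}\int_{x-d}^{x+d}\chi^2 .
\label{eq:decay}
\end{equation}
Where $P=p^2>0$, we use Pr\"ufer variables, $\chi=rp^{-1/2}\sin\vartheta$ and
$\chi'=rp^{1/2}\cos\vartheta$. They obey the exact equations
\begin{equation}
r^2=\frac Qp,\qquad \vartheta'=p+\frac{p'}{2p}\sin2\vartheta,\qquad
\frac{r'}r=-\frac{p'}{2p}\cos2\vartheta .
\label{eq:pruefer}
\end{equation}
For $g>0$ and $x\ge0$ we have $U'\le Mx$, and $\int x^2\chi^2\le C\ve$. For $g<0$ we
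have $0\le U'\le Mx+C|\lambda|$, and low levels satisfy $\int x^2\chi^2\le C|\lambda|$
and $\delta|\lambda|\le|\ve|\le|\lambda|$. In both cases Eq.~(\ref{eq:Q}) gives, for
low levels,
\begin{equation}
Q\le C\nu\sqrt{|\ve|}.
\label{eq:Qb}
\end{equation}

{\it Repulsive case}. For a low level, $P\le-c\lambda/\Lambda^2$ on $|x|\le2/\Lambda$.
Equation (\ref{eq:decay}) with $d=1/\Lambda$ gives the first bound in
Eq.~(\ref{eq:eigrep}), and hence $Q(0)\ge-1$. Then Eq.~(\ref{eq:Q}) at $x=0$ gives
$\lambda\int|x|\rho\chi^2\le C\sqrt\ve$, which implies the second bound. Integrating
Eq.~(\ref{eq:Qb}) yields
\[
\int_{-R}^R(\chi'^2+2M\ve\chi^2)
\le CR\sqrt\ve+M^2R^2\int_{-R}^R\chi^2+2M\lambda\int\rho\chi^2 .
\]
For $R\le c\sqrt\ve$ the middle term is absorbed on the left, and the third bound
follows. For larger $R$ it follows from $\int\chi'^2\le2M\ve$.

To count levels, let $Z=\int_{P>-2M}\omega(P)^{-1/2}\dd x$. Then $Z\le C\Lambda$,
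because $P=2M\ve-M^2x^2+O(1)$ for $|x|>\Lambda$. The function $\chi_n$ has $n$ zeros,
and $P$ has at most four intervals of monotonicity. We count the zeros in $\{P\ge1\}$
by Eq.~(\ref{eq:pruefer}), where $\int|p'/p|\le C\ln N$. By Sturm comparison there are
at most $C(1+Z)$ others. Hence $n=\pi^{-1}\int\sqrt{P_+}\,\dd x+O(\Lambda)$. Raising
$\ve$ by one increases the integral by at most $CZ$. A unit interval therefore contains
at most $C\Lambda$ low levels.

{\it Attractive case}. We first show that consecutive low levels satisfy
\begin{equation}
\ve_{n+1}-\ve_n\ge c|\lambda|^{1/2}.
\label{eq:gap}
\end{equation}
By Eq.~(\ref{eq:decay}), there is an $R$, depending only on $\delta$, such that the
weight of any low level in $|x|>R$ is exponentially small in $|\lambda|^{1/2}$. Put
$d=c\sqrt{P(0)/|\lambda|}$ with $c$ small. On $[0,d]$ we have $P\ge P(0)/2$. Since $Q$
decreases for $x>0$,
\begin{equation}
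\chi^2\le2Q(0)/P(0)\qquad(|x|\le d).
\label{eq:center}
\end{equation}
On $[d,R]$ we have $U'\ge c|\lambda|d$, so $\int_d^R\chi^2\le CQ(0)/(|\lambda|d)$.
Normalization now forces $Q(0)\ge c\sqrt{|\lambda|P(0)}$.

Of two consecutive levels one is even (e) and the other is odd (o). Integrating their
Wronskian over $x>0$ gives
\[
|P_e(0)-P_o(0)|^2\ge\chi_e(0)^2\chi_o'(0)^2=\frac{Q_e(0)Q_o(0)}{P_e(0)}
\ge c|\lambda|\sqrt{\frac{P_o(0)}{P_e(0)}}.
\]
This proves Eq.~(\ref{eq:gap}) if $P_o(0)\ge P_e(0)/2$, and in particular for $n=0$.
Otherwise $P_e(0)-P_o(0)\ge P_o(0)\ge2M(\ve_1-\ve_0)$, and Eq.~(\ref{eq:gap}) holds
again. It follows that there are at most $C|\lambda|^{1/2}$ low levels.

We also need the standard classical limit. Let $\lambda\to-\infty$ and
$\ve/\lambda\to\rho(x_0)$ with $x_0\ne0$, and put $\bar P=\rho-\rho(x_0)$. By
Eq.~(\ref{eq:decay}), every weak limit $\mu$ of $\chi^2$ is a probability measure on
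$|x|\le|x_0|$. Dividing the identity $(\chi^2)'''+4(P\chi^2)'=2P'\chi^2$ by $|\lambda|$
gives $2(\bar P\mu)'=\bar P'\mu$ in the sense of distributions. In the interior, the
solutions are the multiples of $\bar P^{-1/2}$. Extended by zero, they also solve the
equation across the endpoints, whereas a point mass at an endpoint does not. Hence
$\mu=\mu_{x_0}$.

\section{Estimate of the emission amplitude}
\label{app:osc}

Here we prove Eq.~(\ref{eq:key}). By parity it suffices to consider $x>0$. Cut this
part of $\cR$ into $\lesssim1$ intervals $K$ of length at most $1/\Lambda$. Let $K'$ be
the $1/(2\Lambda)$-neighborhood of $K$, and let $F\ge\Lambda^{24}$ be the value of
$|\lambda|\rho$ at a point of $K$. Since $x^2\le\ln N\le\Lambda$ on $K$, the density
varies by a bounded factor on $K'$. There,
\begin{equation}
cF/\Lambda\le|P'|\le C\Lambda F,\qquad|P''|\le C\Lambda F .
\end{equation}
Note that $P'$ is the same for all levels. Put $p_*=\Lambda^2F^{1/3}$, so that
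$p_*^2\le F/\Lambda^4$ and $F\le p_*^3\lesssim F$.

{\it Pointwise bounds}. Suppose that $P(x)\le-p_*^2$ at a point within $1/(4\Lambda)$
of $K$. Equation (\ref{eq:decay}) with $d=cp_*^2/(\Lambda F)$ gives
$\chi(x)^2\le(2/d)e^{-c\Lambda^5}\le N^{-100}$. By Eq.~(\ref{eq:herm}), the points
where this occurs for $n$ or $m$ contribute only to the second term of
Eq.~(\ref{eq:key}). At the other points of $K$ we claim that
\begin{equation}
r^2\lesssim\nu\quad\text{if }P\ge p_*^2,\qquad\qquad
p_*\chi^2+\chi'^2/p_*\lesssim\nu\quad\text{if }|P|\le p_*^2 .
\label{eq:point}
\end{equation}

If such a point exists, then $P\ge cF/\Lambda^2\ge p_*^2$ at one end of $K'$. At that
end $2M|\ve|\le P+2M|U|\lesssim P$, so $r^2\lesssim\nu$ by Eq.~(\ref{eq:Qb}). From
Eq.~(\ref{eq:pruefer}),
\[
\Big|\Big(\ln r+\frac{P'\sin2\vartheta}{8P^{3/2}}\Big)'\Big|
\le C\Big(\frac{|P''|}{P^{3/2}}+\frac{P'^2}{P^{5/2}}\Big).
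\]
On $K'\cap\{P\ge p_*^2\}$, both $|P'|/P^{3/2}$ and the integral of the right side are
at most $C\Lambda F/p_*^3\le C$. Thus $r$ varies by a bounded factor, which proves the
first claim.

If the turning zone $|P|\le p_*^2$ meets $K$, it lies within $C\Lambda^{-3}$ of $K$.
Its length $d$ equals $1/p_*$ up to powers of $\Lambda$. Let $x_\pm$ be its ends, with
$P(x_\pm)=\pm p_*^2$. By Eq.~(\ref{eq:Q}),
\[
\int_{\rm zone}|P'|\chi^2=Q(x_+)-Q(x_-)\le r(x_+)^2p_*+1 .
\]
Hence $\|\chi\|^2\lesssim\nu/p_*^2$ on the zone, and $\|\chi''\|\le p_*^2\|\chi\|$
there. The second claim follows from the Sobolev inequality
$\chi^2+d^2\chi'^2\le C(d^{-1}\|\chi\|^2+d^3\|\chi''\|^2)$.

{\it The boson factor}. Let $q=\sqrt{2k+1}$ and $\beta=(\phi_k-i\phi_k'/q)e^{-iqx}$.
Then $\phi_k=\mathrm{Re}(\beta e^{iqx})$, $|\beta(0)|\le Ck^{-1/4}$, and
$|\beta'|=x^2|\phi_k|/q$. Write $\|\cdot\|_{BV}$ for the supremum plus the total
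variation. On $K$ we get $\|\phi\beta\|_{BV}\lesssim(F/|\lambda|)^{1/2}k^{-1/4}$.
It therefore suffices to show that
\begin{equation}
\Big|\int\eta\,e^{iqx}\chi_n\chi_m\,\dd x\Big|\lesssim\frac{\nu}{\sqrt{Fq}}
\qquad\text{if }\|\eta\|_{BV}\le1,
\label{eq:osc}
\end{equation}
where the integral runs over the part of $K$ with $P_n,P_m\ge-p_*^2$.

Cut this part into $O(\ln N)$ intervals, on each of which each of the two levels either
is in its turning zone or has $p$ constant within a factor of two. On one such
interval, let $a\le b$ be the sizes of the two momenta, with the value $p_*$ assigned
to a turning zone. The length of the interval is $\lesssim a^2/F$.

{\it Intervals in a turning zone}. Here $a=p_*$. By Eq.~(\ref{eq:point}),
$|\chi_n\chi_m|\lesssim\nu/\sqrt{ab}$ and $|(\chi_n\chi_m)'|\lesssim\nu b/\sqrt{ab}$.
Estimating the integrand by its modulus gives $\lesssim\nu/\sqrt{Fb}$. Integrating
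$e^{iqx}$ by parts gives $\lesssim(b/q)\,\nu/\sqrt{Fb}$, where we used $ba^2/F\ge1$.
The geometric mean of these two bounds is Eq.~(\ref{eq:osc}).

{\it Other intervals}. By Eq.~(\ref{eq:pruefer}), $\ln r$ and $\vartheta-\int p$ have
bounded total variation. The integral is thus a sum of four integrals
$\int\tilde\eta\,e^{i\varphi}$ with $\|\tilde\eta\|_{BV}\lesssim\nu/\sqrt{ab}$ and
\[
\varphi'=q\pm s,\qquad s=p_n\pm p_m,\qquad s'=\pm\frac{P's}{2p_np_m}.
\]
In particular, $s$ is monotonic and does not change sign. Van der Corput's lemma
\cite{stein} bounds such an integral by
$C\|\tilde\eta\|_{BV}(\min|\varphi''|)^{-1/2}$ and, for monotonic $\varphi'$, by
$C\|\tilde\eta\|_{BV}/\min|\varphi'|$.

Where $|s|\ge q/2$, we have $Fq/(ab)\lesssim|\varphi''|$, and the first bound gives
Eq.~(\ref{eq:osc}). Where $|s|\le q/2$, the second bound gives
$\lesssim\nu/(q\sqrt{ab})$, while the length of the interval gives
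$\lesssim\nu\sqrt{ab}/F$. The geometric mean is again Eq.~(\ref{eq:osc}).

\section{Remaining bounds for the vertex}
\label{app:vert}

{\it Repulsive case}. We prove $\|\gamma G_2\|\lesssim1$. The ranges of $\bar\Pi$ and
of $\mathbf 1(h+h_B\ge4N)$ are covered by Eqs.~(\ref{eq:high}) and (\ref{eq:form}).
Decompose the rest into the windows $j\le h+h_B<j+1$, and further into $O(\ln N)$
ranges $v^2\le h<4v^2$. Since $\sum_{0\le j\le4N}1/\omega(j-E)\lesssim1$, it suffices
to show that $\|\gamma u\|\lesssim1$ for a normalized $u$ in one such subspace.

In the expansion of $u$ in the states $\chi_m\otimes\phi_k$, each $m$ occurs with at
most one $k$, and each $k$ with $\lesssim1$ values of $m$. By Eqs.~(\ref{eq:herm}) and
(\ref{eq:eigrep}),
\[
\int_{|x|\le2\Lambda}|\gamma u|^2\le\sum_{(m,k)}\int_{|x|\le2\Lambda}\chi_m^2\phi_k^2
\lesssim\sum_{(m,k)}\Big(\frac1k+\frac1{\ve_m}\Big)\lesssim1 .
\]
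Orthogonality of the $\phi_k$ and Eq.~(\ref{eq:eigrep}) also give
\begin{equation}
\int_{|x|\le R}\dd x\int\dd y\,\big(|\partial_xu|^2+v^2|u|^2\big)\lesssim Rv .
\label{eq:local}
\end{equation}

Outside the cloud we use the separation of $h_I+h_B$ into center-of-mass and relative
oscillators, which also underlies the T-matrix of Ref.~\cite{vhz}. The square of the
$i$th relative eigenfunction at the origin is at most $C(1+i)^{-1/2}$, and
$\sum_{i\ge0}(1+i)^{-1/2}/\omega(i-s)\le C$ for all real $s$. The Cauchy--Schwarz
inequality in each center-of-mass state therefore gives, for any two-body function
$\tilde u$,
\begin{equation}
\|\gamma\tilde u\|^2\le C\|\tilde u\|\big(\|\tilde u\|+\|(h_I+h_B-j)\tilde u\|\big).
\label{eq:free}
\end{equation}
Take a smooth dyadic partition of unity $\zeta_R(x)$ on $|x|\ge2\Lambda$, with
$R=\Lambda,2\Lambda,\dots$ and supports in $R\le|x|\le4R$. Stop at the first $R\ge v$,
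and let the last function equal one for $|x|\ge4R$. For $\tilde u=\zeta_Ru$,
Eq.~(\ref{eq:local}) gives $\|\tilde u\|\lesssim\min(1,\sqrt{R/v})$. Moreover,
\[
(h_I+h_B-j)\tilde u=\zeta_R(h+h_B-j)u-\lambda\rho\,\zeta_Ru+[h_I,\zeta_R]u .
\]
The first two terms have norm at most one. The third has norm $\lesssim1+\sqrt{v/R}$,
by Eq.~(\ref{eq:local}). Thus Eq.~(\ref{eq:free}) gives
$\|\gamma\zeta_Ru\|\lesssim1$. There are $O(\ln N)$ values of $R$, and the claim
follows.

{\it Attractive case}. We prove Eq.~(\ref{eq:off}). The sum (\ref{eq:HS}) decreases
when $E$ is lowered below the spectrum, so we may assume $|E|\le CN$. Put
$\omega_m=\omega(\ve_m-E)$, and let $m_0$ be the low level closest to $E$. By
Eq.~(\ref{eq:gap}), $\omega_m\ge c|\lambda|^{1/2}|m-m_0|$. Hence
\[
\sum_{n\ne m_0}\frac1{\omega_n}\le\frac{C\ln N}{|\lambda|^{1/2}},\qquad
\sum_n\frac1{\omega_n}\le C .
\]
We also use $\sum_kk^{-s}/\omega(\ve_m+k-E)\le C\omega_m^{-s}\ln N$ for $s=1/2$ and
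$s=1$.

The first term of Eq.~(\ref{eq:key}) contributes
$\lesssim\sum_{n\ne m}(\omega_n\omega_m)^{-1}\lesssim|\lambda|^{-1/2}$. Its second term
and the square of the tail integral are $\lesssim|\lambda|^{-1}k^{-1/2}$. As there are
at most $C|\lambda|^{1/2}$ low levels, they also contribute
$\lesssim|\lambda|^{-1/2}$.

The square of the central integral is at most $Ck^{-1/2}\sigma_m$, where
$\sigma_m=\int_{|x|<1/\Lambda}\chi_m^2\le1$. The term $m=m_0$ contributes
$\lesssim|\lambda|^{-1/2}$, because then $n\ne m_0$. The others contribute at most
\begin{equation}
C|\lambda|^{-1/4}\ln N\sum_{m\ne m_0}\sigma_m|m-m_0|^{-1/2}.
\label{eq:csum}
\end{equation}
If $P_m(0)\ge|\lambda|\Lambda^{-1/2}$, then Eqs.~(\ref{eq:Qb}) and (\ref{eq:center})
give $\sigma_m\le C\Lambda^{-1/2}$. By Eq.~(\ref{eq:gap}), at most
$C|\lambda|^{1/2}\Lambda^{-1/2}$ levels violate this condition. A sum of
$|m-m_0|^{-1/2}$ over any $L$ distinct indices is at most $C\sqrt L$. Thus
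Eq.~(\ref{eq:csum}) is at most $C\Lambda^{-1/4}\ln N$, which proves
Eq.~(\ref{eq:off}).

\section{Lower bound for repulsion}
\label{app:low}

Let $0<g\le1$, let $\lambda$ be large, and consider times
$0\le t\le\tau=\lambda^{-2/3}$. The parameter $\Lambda$ is not used here.

{\it Energy of the depleted bosons}. Let $Y$ be the supremum of
$\langle\cN\rangle+\tau\langle h_I+B\rangle$ over these times. It is finite by
Eq.~(\ref{eq:form}). Since $\kappa\le\sqrt\lambda$, the same equation gives
$\kappa\|A\Psi\|\le C\sqrt Y/\tau$. From
$|\partial_t\langle\cN\rangle|\le2\kappa\|A\Psi\|$ we obtain
$\langle\cN\rangle\le C\sqrt Y$.

Energy conservation and $|\partial_t\langle\rho(x)\rangle|\le C\langle h_I\rangle^{1/2}$
give $\langle h_I+B+W\rangle\le C+C\sqrt Y/\tau$. Also,
$\langle W\rangle\ge-2\kappa\|A\Psi\|-\langle\cN\rangle$. Altogether
$Y\le C+C\sqrt Y$, so $Y\le C$. Since $\|\Psi_l\|\le\cE$ for $l\ge1$,
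Eq.~(\ref{eq:form}) implies
\begin{equation}
\|A\Psi_1\|+\|A\Psi_2\|\le C\lambda^{1/6}\sqrt{\cE}.
\label{eq:APsi}
\end{equation}

{\it A test function}. Let $\Theta(t)$ be the state with $\cN=1$ obtained by projecting
\[
e^{-i\lambda\rho(x)t}\,\psi(x)\,\lambda^{1/6}e^{-\lambda^{2/3}(x-y)^2}
\]
orthogonally to $\phi(y)$. Each derivative costs at most $C\lambda^{1/3}$, so
\[
\|\Theta\|\le C,\qquad\|(H_0-i\partial_t)\Theta\|\le C/\tau,\qquad
\|A\Theta-\lambda^{1/6}e^{-i\lambda\rho t}\psi\|\le C .
\]
The Schr\"odinger equation gives
\begin{align*}
i\partial_t\langle\Theta,\Psi_1\rangle={}&\kappa\langle\phi A\Theta,\Psi_0\rangle
+\langle(H_0-i\partial_t-g\rho)\Theta,\Psi_1\rangle\\
&+g\langle A\Theta,A\Psi_1\rangle+g\sqrt{N-1}\,\langle\phi\Theta,A\Psi_2\rangle .
\end{align*}
We integrate over $0\le t\le\sigma\tau$ with $0<\sigma\le1$. The left side and the
second term on the right give at most $C\cE$. By Eq.~(\ref{eq:short}),
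\[
\|\Psi_0-e^{-i\lambda\rho t}\psi\|\le\cE+C\tau+C\sigma^3 .
\]
Using Eq.~(\ref{eq:APsi}), $g\lambda^{1/6}\le\kappa$, and
$\kappa\lambda^{1/6}\tau=\sqrt g$, we arrive at
\[
\sigma\sqrt g\,\Big(\int\phi|\psi|^2\dd x-C\sigma^3-C\lambda^{-1/6}-C\sqrt{\cE}\Big)
\le C\cE .
\]
Fix $\sigma$ small and take $\lambda$ large. Then either $\cE$ exceeds a positive
constant, or the bracket is at least $\frac12\int\phi|\psi|^2\dd x>0$. In both cases
$\cE\ge c\sqrt g$.

\end{document}
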